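\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Laurent property and entropy of bilinear equations]{The Laurent property and the algebraic entropy of general discrete bilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study discrete bilinear equations with any number of terms and arbitrary nonzero coefficients, over any field.
First we show that, on a lattice of any rank, a non-monomial equation with the Laurent property must be a reduction of the Hirota-Miwa or the discrete BKP equation.
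Next we prove that on a one-dimensional lattice all other non-monomial equations, including Somos-$N$ for every $N\ge8$, have positive algebraic entropy, whatever their coefficients.
Hence, for autonomous bilinear recurrences, the Laurent property is equivalent to zero entropy.
Finally we extend this equivalence to periodic coefficients, apart from one recurrence and its dilations, for which it is false.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Laurent property and the vanishing of the algebraic entropy are two forms of cancellation among the iterates of a rational recurrence.
In general, neither implies the other.
In this paper we compare them for the general bilinear equation on a one-dimensional lattice,
\begin{equation}\label{eq:main}
	x_m x_{m+N} = P_m, \qquad P_m=\sum_{i=1}^n \alpha^{(i)}_m x_{m+s_i}x_{m+N-s_i} \qquad (m\in\Z).
\end{equation}
Here $0<s_1<\dots<s_n\le N/2$ are integers and the $\alpha^{(i)}_m$ are nonzero elements of an arbitrary field $\Bbbk$.

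\begin{definition}
Let $R_i=\Bbbk[x_i^{\pm1},\dots,x_{i+N-1}^{\pm1}]$.
Equation \eqref{eq:main} has the \emph{Laurent property} if $x_m\in R_i$ whenever $m\ge i$.
Its \emph{algebraic entropy} is $\limsup_{m\to\infty}\frac1m\log\deg x_m$, where $x_m$ is regarded as a rational function of $x_0,\dots,x_{N-1}$.
It is of \emph{Gale-Robinson type} if $n\le2$, or if $n=3$ and $s_1+s_2\in\{s_3,N-s_3\}$.
\end{definition}

The equations of Gale-Robinson type are the monomial equations ($n=1$), the reductions of the Hirota-Miwa equation ($n=2$) and the reductions of the discrete BKP equation ($n=3$).

\begin{example}
The Somos-$N$ recurrence has $s_i=i$ and $n=\lfloor N/2\rfloor$.
It is of Gale-Robinson type exactly when $N\le7$.
For $N=8$, exponential growth of heights was observed numerically in \cite{hs}.
\end{example}

Fomin and Zelevinsky \cite{fz} proved that equations of Gale-Robinson type with constant coefficients have the Laurent property.
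Mase \cite[Theorem~6.8]{mase} showed that a possibly nonautonomous reduction of the Hirota-Miwa or the discrete BKP equation with the Laurent property satisfies $\deg x_m=O(m^2)$.
These are the two results on recurrences that we use, the second only when $\Bbbk=\R$ and all coefficients are $1$.
Quadratic growth for Gale-Robinson recurrences was also obtained in \cite{gp}, and exact degree formulas for two infinite families were found recently by Can \cite{can}.

All these results assume that the equation is of Gale-Robinson type.
Our main theorem treats all the remaining equations.

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:main} is not of Gale-Robinson type.
Then the following hold for every choice of the coefficients.
\begin{itemize}
\item[(1)] $x_{2N}$ is not a Laurent polynomial in $x_0,\dots,x_{N-1}$.
\item[(2)] $\deg x_m\ge c\lambda^m$ for all $m\ge0$, where $c>0$ and $\lambda>1$ depend only on $N,s_1,\dots,s_n$.
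\end{itemize}
\end{theorem}

This allows us to remove the hypothesis on the shifts from Mase's theorem, and the same method gives its converse.

\begin{theorem}\label{thm:equiv}
Consider the following conditions on \eqref{eq:main}:
\begin{itemize}
\item[(a)] it has the Laurent property;
\item[(b)] $\deg x_m=O(m^2)$;
\item[(c)] its algebraic entropy is zero.
\end{itemize}
We always have {\rm (a)}$\Rightarrow${\rm (b)}$\Rightarrow${\rm (c)}.
The three conditions are equivalent if the coefficients are constant.
They are also equivalent if the coefficients are periodic in $m$, unless $n=2$ and $(s_2,N)=(3s_1,7s_1)$.
\end{theorem}

Neither the periodicity assumption nor the exception can be dropped (Examples~\ref{exa:aper} and~\ref{exa:lyness}).

The condition $s_1+s_2\in\{s_3,N-s_3\}$ appears in a conjecture of Somos \cite{somos} on polynomiality in the coefficients when all initial values are $1$.
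Theorem~\ref{thm:main}(1) is the counterpart of that conjecture for indeterminate initial values; we make no claim about the specialized version.
The difficulty in Theorem~\ref{thm:main}(2) is that a singularity which is not confined at the first opportunity may be confined later.
Such late confinement has been analyzed for mappings of the plane \cite{hv,mwgr}.
Our argument works in every order because it never requires the singularity patterns to be determined.

In \textsection\ref{sec:deg} we give a criterion for exponential growth, based on the idea of counting zeros and poles along singularity patterns \cite{halburd,express}.
In \textsection\ref{sec:wave} we construct travelling waves for the ultradiscrete form of \eqref{eq:main}.
They are built from tropical theta functions, as are the solutions of ultradiscrete QRT maps in \cite{nobe}.
In \textsection\ref{sec:laurent} we prove Theorem~\ref{thm:main}(1) and extend it to lattices of any rank (Theorem~\ref{thm:lattice}).
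The sequence of polynomials used there comes from the sufficient condition for the Laurent property in \cite{fz}; see also \cite{ach}.
The statements on entropy are proved in \textsection\ref{sec:ent}.

\section{Degrees and singularity patterns}\label{sec:deg}

In this section, we reduce exponential growth to a positivity property of power series.
Write $\bar s=N-s$ and $S=\{s_1,\bar s_1,\dots,s_n,\bar s_n\}$, and let $K$ be the common field of fractions of the rings $R_i$.
As in \cite{fh}, degrees are governed by the ultradiscrete equation
\begin{equation}\label{eq:ud}
	d_m+d_{m+N}=\max_{s\in S}\,(d_{m+s}+d_{m+\bar s}).
\end{equation}
A real solution given on at least $N$ consecutive integers extends uniquely to $\Z$.

\begin{lemma}\label{lem:weight}
For each solution $d$ of \eqref{eq:ud} there is a homomorphism $\deg_d\colon K^\times\to\R$ which, on every $R_i$, is the weighted degree with weights $d_i,\dots,d_{i+N-1}$.
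The same holds if some, but not all, terms of each $P_m$ are deleted from both \eqref{eq:main} and \eqref{eq:ud}.
\end{lemma}
\begin{proof}
Start with the weighted degree on $R_0$.
Then $x_N$ has degree $d_N$.
The leading forms $x_1,\dots,x_{N-1},\operatorname{in}(P_0)/x_0$ of $x_1,\dots,x_N$ are algebraically independent, so we obtain the weighted degree on $R_1$ as well.
Now iterate in both directions.
\end{proof}

In particular, for $0\ne F\in R_i$ the number $\deg_dF$ is a convex function of $(d_i,\dots,d_{i+N-1})$, a familiar fact (see, e.g., \cite[\S4]{gr}).

From now on we assume $n\ge2$ unless stated otherwise.
The terms of $P_m$ involve disjoint sets of variables and at most one of them is a square, so any sum of two or more of them is irreducible.
Let $E_j$ be the order of vanishing at the prime $P_{j-N}$ of $R_{j-N}$, and define the \emph{singularity pattern}
\[
	\nu_j=\sum_{m\ge j}E_j(x_m)t^m=t^j+\cdots.
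\]
Every $h\in\R((t))$ has a unique expansion $h=\sum_j\langle h\rangle_j\nu_j$ with $j$ bounded below, and $\langle h\rangle_j$ depends only on $h$ modulo $t^{j+1}$.
Let
\[
	\cC=\{h\in\R((t)) \mid \langle h\rangle_j\ge0\text{ for all }j\}.
\]
A homomorphism $\Lambda\colon K^\times\to\R$ will be called \emph{nonnegative on $R_i$} if it is so on $R_i\setminus\{0\}$.
It then vanishes on the units of $R_i$.

\begin{lemma}\label{lem:cone}
There are polynomials $F_{i,j}$ in $x_i,\dots,x_{i+N-1}$ without monomial factors, such that $F_{i,j}$ divides the numerator of $x_j$ in these variables and
\[
	\sum_{m\ge i}\Lambda(x_m)t^m=\sum_{j\ge i+N}\Lambda(F_{i,j})\,\nu_j\in\cC
\]
for every $\Lambda$ that is nonnegative on $R_i$.
If $\Lambda$ is the order at a prime of $R_i$, this series is $0$ or a single $\nu_j$.
\end{lemma}
\begin{proof}
We have $R_i[P_i^{-1}]=R_{i+1}[P_i^{-1}]$.
Hence the order at a prime $F$ of $R_i$ is either $E_{i+N}$ or the order at a prime of $R_{i+1}$.
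Repeating this, either $\ord_Fx_m=0$ for all $m\ge i$, or there is $j\ge i+N$ such that $\ord_F=E_j$ and $\ord_Fx_m=0$ for $i\le m<j$.
For a given $j$ there is at most one such $F$ up to units.
Call it $F_{i,j}$, and put $F_{i,j}=1$ if there is none.
Now apply $\Lambda$ to the prime factorization of $x_m$.
\end{proof}

Since the coefficients are arbitrary, any statement proved at the index $0$ can be shifted to an index $i$.
This multiplies the series involved by $t^i$.

\begin{lemma}\label{lem:tau}
There is a power series $\tau=2+\cdots$ with nonnegative coefficients, depending only on $N$ and $S$, such that for $i,j\ge0$
\[
	\langle t^i\tau\rangle_j=\deg F_{i-N,j}\le2^{|i-N|}\deg x_j,
\]
where $F_{i-N,j}=1$ for $j<i$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the sum of the $N+1$ functions $\deg_d$ for which $(d_{-N},\dots,d_{-1})$ is $(1,\dots,1)$ or the negative of a standard basis vector.
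It vanishes on the units of $R_{-N}$ and is the total degree on polynomials without monomial factors.
Put $\tau=\sum_{m\ge0}\Lambda(x_m)t^m$.
By \eqref{eq:ud}, the series $(1-t^{s_1})(1-t^{\bar s_1})\tau$ has nonnegative coefficients, and hence so has $\tau$.
The rest follows from Lemma~\ref{lem:cone}, because one step of \eqref{eq:main} in either direction is a map of degree two.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $\sigma$ be a power series with $\sigma(0)\ge1$ and $0\le\langle t^i\sigma\rangle_j\le C_i\deg x_j$ for all $i,j\ge0$.
Let $I=\{i_0,i_0+p,\dots\}$ with $i_0\ge0$, $p\ge1$, and let $h=\sum_{l\ge0}h_lt^l$ with $h_l=O(l^2)$.
Suppose that $t^ih\sigma\in\cC$ for all $i\in I$, and that for some $u\in(0,1)$
\[
	\sum_{l\equiv r \bmod p}h_lu^l<0\qquad\text{for every }r.
\]
Then $\deg x_j\ge cu^{-j}$, where $c>0$ depends only on $h,u,I$ and the $C_i$.
\end{lemma}
\begin{proof}
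Put $X_m=\sum_{l:\,m-l\in I}h_lu^l$.
There are $\delta>0$ and $m_0$ with $X_m\le-\delta$ for $m\ge m_0$.
Fix $j\ge m_0$ and let $B_m=\langle t^m\sigma\rangle_j$, so that $B_j\ge1$ and $B_m=0$ for $m>j$.
Then
\begin{align*}
	0\le\sum_{i\in I}u^{j-i}\langle t^ih\sigma\rangle_j&=\sum_{m=0}^jX_mu^{j-m}B_m\\
	&\le-\delta+u^j\deg x_j\sum_{0\le m<m_0}|X_m|C_mu^{-m}.
\end{align*}
For $j<m_0$ we simply use $\deg x_j\ge1$.
\end{proof}

\section{Ultradiscrete travelling waves}\label{sec:wave}

In this section, we construct solutions of \eqref{eq:ud} for which only the outermost and the innermost terms matter, and we study their perturbations.
Put
\[
	a=s_1,\qquad b=s_n,\qquad \rho=b\bar b/\bar a,\qquad \ell=N-\rho.
\]
Then
\begin{equation}\label{eq:order}
	a<\rho<b\le N/2\le\bar b<\ell<\bar a .
\end{equation}
For a \emph{phase} $z\in\R$ define
\begin{equation}\label{eq:wave}
	w_m=\bar a\,\max_{k\in\Z}\Big(k(m-z)-\ell\,\frac{k(k-1)}2\Big)-\frac{m^2}2 .
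\end{equation}
We call the points of $z+\ell\Z$ \emph{kinks}.
The set $O(m)$ of maximizing $k$ is $\{k\}$ if $z+(k-1)\ell<m<z+k\ell$, and $\{k,k+1\}$ if $m=z+k\ell$.
The phase is \emph{regular} if no kink is an integer.
Since $\ell$ is rational, the other phases form a discrete set.

For $s\in\{s_1,\dots,s_n\}$ put
\begin{align*}
	Z_s(m)&=w_m+w_{m+N}-w_{m+s}-w_{m+\bar s},\\
	\gamma_s&=\bar a\min(s,\rho)-s\bar s=\min\big(s(s-a),\,b\bar b-s\bar s\big).
\end{align*}
Thus $\gamma_a=\gamma_b=0$, and $\gamma_s>0$ otherwise.

\begin{lemma}\label{lem:wave}
We have $Z_s(m)\ge\gamma_s$, and exactly one of the following holds.
\begin{itemize}
\item[(i)] $[m,m+N]$ contains only one kink, and $Z_a(m)=0<Z_b(m)$.
\item[(ii)] $(m,m+N)$ contains two kinks, and $Z_b(m)=0<Z_a(m)$.
\item[(iii)] $m$ or $m+N$ is a kink, and $Z_s(m)=\gamma_s$ for all $s$.
\end{itemize}
In particular $w$ solves \eqref{eq:ud}.
If $Z_s(m)=0$, then neither $m+s$ nor $m+\bar s$ is a kink.
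\end{lemma}
\begin{proof}
At each kink the slope of $w$ increases by $\bar a$.
Hence
\begin{equation}\label{eq:Z}
	Z_s(m)=\bar a\sum_p\min(p,s,N-p)-s\bar s,
\end{equation}
where $m+p$ runs over the kinks in $[m,m+N]$.
If there is one kink, then $\rho<p<\ell$ and $\min(p,N-p)>\rho$.
Otherwise the kinks are $m+p$ and $m+p+\ell$ with $0\le p\le\rho$, and the sum is $\min(s,p)+\min(s,\rho-p)\ge\min(s,\rho)$.
All the claims now follow from \eqref{eq:order}.
\end{proof}

Let $\cV$ be the space of functions $\xi\colon\Z^2\to\R$ that satisfy
\begin{align}
	\xi(m,k)+\xi(m+N,k+1)&=\xi(m+a,k)+\xi(m+\bar a,k+1),\label{eq:A}\\
	\xi(m,k)+\xi(m+N,k+2)&=\xi(m+b,k+1)+\xi(m+\bar b,k+1).\label{eq:B}
\end{align}
It is invariant under translations and contains the function $v(m,k)=k$.
For a given phase, put
\[
	[\xi]_m=\max_{k\in O(m)}\xi(m,k),\qquad
	q_m(\xi)=[\xi]_{m+a}+[\xi]_{m+\bar a}-[\xi]_{m+b}-[\xi]_{m+\bar b}.
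\]
In case (i) of Lemma~\ref{lem:wave}, equation \eqref{eq:A} gives $[\xi]_m+[\xi]_{m+N}=[\xi]_{m+a}+[\xi]_{m+\bar a}$.
In case (ii), equation \eqref{eq:B} gives the same relation with $b$ in place of $a$.
In case (iii) both equations apply, one for each of the two values of $k$ at the endpoint which is a kink, so $[\xi]_m+[\xi]_{m+N}$ is the larger of the two right-hand sides.
We draw two consequences.
First,
\begin{equation}\label{eq:pert}
	w+\eps[\xi]\ \text{ solves \eqref{eq:ud} on any given finite interval, for small }\eps>0.
\end{equation}
Second, at an integer kink $j$ with $O(j)=\{k,k+1\}$, the linear functional $J_j(\xi)=\xi(j,k+1)-\xi(j,k)$ satisfies
\begin{equation}\label{eq:jump}
	J_j=q_j=-q_{j-N},
\end{equation}
and none of the indices occurring in $q_j$ or $q_{j-N}$ is a kink.

\begin{lemma}\label{lem:V}
\begin{itemize}
\item[(1)] For a regular phase, any $N$ consecutive values $[\xi]_m$ form a system of linear coordinates on $\cV$.
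\item[(2)] For $\xi\in\cV$ there is a sequence $c_m$ of period $\gcd(a,b,N)$ such that $\xi(m,k)=c_mm^2+O(m)$ as $m\to\infty$ with $k-m/\ell$ bounded.
Its mean value $\kappa(\xi)$ is a nonzero translation-invariant linear functional on $\cV$.
\end{itemize}
\end{lemma}
\begin{proof}
The space $\cV\otimes\mathbb C$ is dual to
\[
	\mathbb C[X^{\pm1},Y^{\pm1}]\big/\big((X^a-1)(X^{\bar a}Y-1),\ (X^bY-1)(X^{\bar b}Y-1)\big).
\]
Each of the two displayed factors of the first generator meets each of those of the second transversally, in points whose coordinates are roots of unity.
Adding the four intersection numbers gives $\dim\cV=a+a+(\bar a-b)+(\bar a-\bar b)=N$.

Suppose that $N$ consecutive values $[\xi]_m$ vanish.
By the relations above, all of them vanish.
By \eqref{eq:jump}, this remains true when the phase crosses a non-regular value.
Every $(m,k)$ has $k\in O(m)$ for some regular phase, so $\xi=0$.
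This proves (1).

Consider a point at which $i$ factors of the first generator and $j$ factors of the second vanish.
In logarithmic coordinates the local algebra is defined by two coprime forms of degrees $i$ and $j$, so it is zero in degrees above $i+j-2$.
The point therefore contributes to $\xi(m,k)$ the product of $X^mY^k$ and a polynomial in $m,k$ of degree at most $i+j-2$.
Degree two requires all four factors to vanish, that is, $Y=1$ and $X^a=X^b=X^N=1$.
This gives the expansion in (2) and the invariance of $\kappa$.
Finally, $2\bar amk-\bar a\ell k^2-m^2$ belongs to $\cV$ and has $\kappa=\bar a/\ell-1\ne0$.
\end{proof}

From now on the phase is $z=0$ unless stated otherwise.

\begin{lemma}\label{lem:e}
There is $e\in\cV$ such that $e(m,k)=\delta_{m,0}$ whenever $|m|<N$ and $k\in O(m)$.
It satisfies $\kappa(e)<0$.
\end{lemma}
\begin{proof}
Using a regular phase close to $0$, define $e$ by $[e]_m=\delta_{m,0}$ for $0\le m<N$.
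By the last statement of Lemma~\ref{lem:wave}, the linear relations at $-N<m<0$ do not involve $[e]_0$.
Hence $[e]_m=0$ for these $m$.
Then \eqref{eq:jump} gives $J_j(e)=0$ at all integer kinks $|j|<N$ of the phase $0$, which proves the first claim.
By translation, we get such an element $e^j$ for each integer kink $j$ of any phase, and $\kappa(e^j)=\kappa(e)$.

Suppose that $\kappa(e)=0$.
For regular $z$ write $\kappa(\xi)=\sum_{j=0}^{N-1}\mu_j(z)[\xi]_j$.
When a kink crosses $j\in\{0,\dots,N-1\}$ the coordinate $[\xi]_j$ changes, but evaluation at $e^j$ shows that its coefficient is $\kappa(e)=0$.
Thus the $\mu_j$ do not depend on $z$.
Translation invariance now gives
\[
	\sum_{j=0}^{N-1}\mu_j\big([\xi]_{j+1}-[\xi]_j\big)=0
\]
for all $\xi$ and all regular phases.
Up to a scalar, there is only one linear relation among $[\xi]_0,\dots,[\xi]_N$.
For some phases it has the shifts $a,\bar a$, and for others it has the shifts $b,\bar b$.
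Hence all $\mu_j$ vanish, which contradicts $\kappa\ne0$.

It remains to determine the sign.
Let $\tilde e$ be the sum of the $e^j$ over the integer kinks $0\le j<N$ of the phase $0$.
On $[0,N-1]$, the sequence $w+\frac\eps2[\tilde e]$ is the midpoint of $w+\eps[v]$ and $w+\eps[-v]$.
On any finite interval and for small $\eps$, all three solve the ultradiscrete equation with only the two terms $a$ and $b$.
The corresponding two-term recurrence with constant coefficients has the Laurent property \cite{fz}, so its ultradiscrete iterates are convex in the initial values.
Therefore $[\tilde e]_m\le[v]_m+[-v]_m\le1$ for all $m\ge0$, and $\kappa(e)\le0$.
\end{proof}

We call the equation \emph{resonant} if $(b,N)=(3a,7a)$.
We say that a solution $d$ of \eqref{eq:ud} \emph{avoids $0$} if, for $-N<m<0$, no term containing $d_0$ attains the maximum.
By Lemma~\ref{lem:wave}, every solution close enough to $w$ avoids $0$.

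\begin{lemma}\label{lem:test}
Suppose that the equation is not resonant.
The integer kinks $j$ with $J_j=J_0$ form a group $L\Z$, where $L=0$ or $L>N$.
Let $\beta_m$ be the indicator function of $L\Z$.
There is a choice of $k(m)\in O(m)$, with $k(m+L)=k(m)+L/\ell$, such that the sequence $e_m=e(m,k(m))$ has the following property.
For each $M\ge N$ there are $\eps>0$ and solutions $d,d^+,d^-,d^\circ$ avoiding $0$ such that, for $|m|\le M$,
\[
	d^+_m+d^-_m-2d_m=\eps\beta_m,\qquad d^\circ_m=d_m-\tfrac\eps2e_m,\qquad |d^\pm_m-d_m|\le\eps(|m|+1).
\]
\end{lemma}
\begin{proof}
The $J_j$ are translates of $J_0$, so the set in question is a stabilizer and hence a group.
The only kink in $(0,N]$ is $\ell$.
Suppose that $\ell\in\Z$ and $J_\ell=J_0$.
Pass to the phase $N$, for which $\rho$ and $N$ are kinks.
Then \eqref{eq:jump} gives $q_\rho=-q_0$.
Case (ii) holds at $m=a$, so
\[
	q_0(\xi)=[\xi]_{a+b}+[\xi]_{a+\bar b}-[\xi]_{a+N}+[\xi]_{\bar a}-[\xi]_b-[\xi]_{\bar b}.
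\]
Both $q_0$ and $q_\rho$ are now expressed in the coordinates $[\xi]_\rho,\dots,[\xi]_{\rho+N-1}$ of a nearby regular phase.
Comparing the largest and the smallest indices gives $a+N=\rho+\bar a$ and $b=\rho+a$.
Thus $\rho=2a$ and $b=3a$, and $b\bar b=\rho\bar a$ yields $N=7a$, a contradiction.

Since $J_j(v)=1$ for all $j$, distinct functionals $J_j$ are not proportional.
So we can choose $\xi\in\ker J_0$ with $J_j(\xi)\ne0$ for all integer kinks $j\notin L\Z$.
Let $k(m)$ be the largest element of $O(m)$ at which $\xi(m,\cdot)$ attains $[\xi]_m$.
As $J_{j+L}=J_j$, we have $k(m+L)=k(m)+L/\ell$.
Taking first $C$ large and then $\eps$ small, put
\[
	d=w+\eps[C\xi],\qquad d^\pm=w+\eps[C\xi\pm v],\qquad d^\circ=w+\eps[C\xi-e/2]
\]
on $[-M,M]$.
These are solutions by \eqref{eq:pert}.
For $m\notin L\Z$, all four maxima are attained at $k(m)$.
For $m\in L\Z$, we have $J_m(\xi)=J_m(e)=0$ and $J_m(v)=1$.
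The formulas follow.
\end{proof}

\begin{lemma}\label{lem:res}
Suppose that the equation is resonant and not of Gale-Robinson type.
For each $M\ge N$ there are $\eps>0$ and solutions $d,d^+,d^-$ avoiding $0$ such that
\[
	d^+_m+d^-_m-2d_m=\begin{cases}0&(-N\le m<0),\\ \eps[e]_m&(0\le m\le M).\end{cases}
\]
\end{lemma}
\begin{proof}
Some $s_i$ is not a multiple of $a$, since otherwise all $s_i$ lie in $\{a,2a,3a\}$ and the equation is of Gale-Robinson type.
Call such terms \emph{extra}, and let $\gamma>0$ be the least of their $\gamma_s$.
For a small $\delta>0$, let $w^\theta$ be obtained from $w$ by adding $-\gamma/2+\delta(m+N/2)+\theta$ at every $m\in a\Z$.

This leaves $Z_s$ unchanged if $a\mid s$.
If $s$ is extra and $a\nmid m$, then $Z_s(m)$ stays positive on our interval for small $\delta$ and $\theta$.
If $s$ is extra and $a\mid m$, then $Z_s(m)$ is replaced by $Z_s(m)-\gamma+2\delta(m+N)+2\theta$.
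Hence, for $|\theta|<\delta$, no extra term attains the maximum at any $m>-N$.
At $m=-N$ we are in case (iii), and the least of these numbers is $2\theta$.

For $0<\eps\ll\delta$, it follows that $d=w^0$ and $d^+=w^{\eps/2}$ are solutions on $[-N,M]$.
Let $d^-$ be the solution that agrees with $w^{-\eps/2}$ on $[-N,-1]$.
Then $d^-_0=w^{-\eps/2}_0+\eps$, and afterwards only the terms $a$ and $b$ matter.
By \eqref{eq:pert} and Lemma~\ref{lem:e}, we obtain $d^-=w^{-\eps/2}+\eps[e]$ on $(-N,M]$.
For $m>-N$, the maximal terms of these solutions are among those of $w$, so all three avoid $0$.
\end{proof}

In either case we write $\Delta=\eps^{-1}(\deg_{d^+}+\deg_{d^-}-2\deg_d)$.

\section{The Laurent property for general bilinear equations}\label{sec:laurent}

In this section, we follow the singularity $x_0=0$ for $N$ steps.
Let $y_{1-N},\dots,y_{-1}$ be indeterminates, put $y_0=0$, and let $\Pi_j$ $(0\le j\le N)$ be $P_{j-N}$ with $x$ replaced by $y$.
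For $0<j<N$, the polynomial $\Pi_j$ lacks only the term with shifts $j,\bar j$, if there is one, and we define $y_j$ by
\[
	y_jy_{j-N}=\Pi_j.
\]
For $0\le j<N$, let $T_j$ be the Laurent polynomial ring in the $y_i$ with $j-N<i\le j$ and $i\ne0$.
Then $T_{j-1}[\Pi_j^{-1}]=T_j[\Pi_j^{-1}]$, and $\Pi_j$ is a prime or a unit.

Put $Q_0=\Pi_0$.
If the prime $Q_{j-1}\in T_{j-1}$ is not associate to $\Pi_j$, it determines a prime $Q_j\in T_j$, not associate to $\Pi_j$, such that $Q_j/Q_{j-1}$ is a Laurent monomial in the $y_i$.

\begin{lemma}\label{lem:Q}
Suppose that the equation is not resonant, or not of Gale-Robinson type.
Then $Q_0,\dots,Q_{N-1}$ are all defined, and $Q=Q_{N-1}(x_1,\dots,x_{N-1})$ satisfies $\Delta(Q)=1$.
Let $E'$ be the order at the prime $P_0$ of $R_1$.
For $F=\sum_iF_ix_0^i\in R_0$, with $F_i$ independent of $x_0$, we have
\begin{equation}\label{eq:EE}
	E_0(F)=\min_i\,(i+\ord_QF_i),\qquad E'(F)=\min_i\,(i+\ord_{P_0}F_i).
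\end{equation}
\end{lemma}
\begin{proof}
The solutions $d,d^\pm$ avoid $0$, so by Lemma~\ref{lem:weight} they also define weighted degrees for the variables $y_j$.
Under $\deg_d$, the degree of $y_j$ is $d_j$ and that of $\Pi_j$ is $d_j+d_{j-N}$, and likewise for $d^\pm$.
Hence $\Delta(y_j)=0$ for $0<|j|<N$, while $\Delta(\Pi_0)=1$ and $\Delta(\Pi_j)=0$ for $0<j<N$.
Inductively $\Delta(Q_{j-1})=1$, so $Q_{j-1}$ is not associate to $\Pi_j$, and $\Delta(Q_j)=1$.

The formula for $E'$ follows by substituting $x_0=P_0/x_N$.
The same computation with $x_0=P_{-N}/x_{-N}$ shows that $E_0$ is the multiplicity along the subvariety $\{x_0=Q_0=0\}$ of $Y_0$, where
\[
	Y_j=\operatorname{Spec}\Bbbk[x_0,\ x_i^{\pm1}\mid j-N<i\le j,\ i\ne0].
\]
For $0<j<N$, the recurrence identifies $Y_{j-1}$ and $Y_j$ away from $P_{j-N}=0$.
This identification carries the generic point of $\{x_0=Q_{j-1}=0\}$ to that of $\{x_0=Q_j=0\}$.
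So $E_0$ is the multiplicity along $\{x_0=Q=0\}\subset Y_{N-1}$, which is the stated formula.
\end{proof}

\begin{proposition}\label{prop:class}
If the equation is not of Gale-Robinson type, then $Q$ is not associate to $P_0$.
\end{proposition}
\begin{proof}
Here $n\ge3$, so every $\Pi_j$ is irreducible.
We normalize each $Q_j$ to be a polynomial without monomial factors.
Write $Q_{j-1}=\sum_{i=0}^DC_iy_{j-N}^i$ with $C_D\ne0$.
Then
\begin{equation}\label{eq:step}
	y_j^DQ_{j-1}=\sum_{i=0}^DC_i\Pi_j^iy_j^{D-i}=\Pi_j^{g_j}Q_j,
\end{equation}
where $0\le g_j\le D$ because $\Pi_j$ does not divide every $C_i$.
With $f_j=D-g_j\ge0$, we have
\[
	Q_j=Q_{j-1}\,y_j^{f_j}y_{j-N}^{-g_j}.
\]
Moreover, $g_j>0$ if and only if $\Pi_j$ divides $C_0$.

Suppose that $Q_{N-1}$ is a constant multiple of $\Pi_N$.
The reflection $y_j\mapsto y_{-j}$ then produces a sequence of the same kind, whose data we mark with primes: $f'_j=g_{N-j}$ and $g'_j=f_{N-j}$.
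All our polynomials are homogeneous, both for the usual degree and for the weight that assigns $j$ to $y_j$.
The weight of $\Pi_j$ is $2j-N$.
Comparing $\Pi_0$ with $\Pi_N$, we get
\begin{equation}\label{eq:count}
	\sum_jf_j=\sum_jf'_j,\qquad \sum_jj(f_j+f'_j)=2N.
\end{equation}

Let $A$ be the least $j$ with $g_j>0$, and define $A'$ similarly.
The largest $j$ with $f_j>0$ is then $N-A'$.
Let $\cA=\{p_1<p_2<\cdots\}$ be the smallest set that contains $S$ and contains $p+s$ whenever $p\in\cA$, $s\in S\setminus\{p,\bar p\}$ and $p+s<N$.
We have $p_1=s_1$, $p_2=s_2$, $p_3=\min(s_3,s_1+s_2)\le N/2$, and
\begin{equation}\label{eq:next}
	p\in\cA,\quad s_2<p<N-s_2\quad\Longrightarrow\quad p+s_1,\ p+s_2\in\cA.
\end{equation}
If $g_j=0<f_j$, then \eqref{eq:step} shows that the variables of $Q_j$ are those of $Q_{j-1}$, with $y_{j-N}$ replaced by $y_j$ and the variables of $\Pi_j$.
Hence, for $j\le A$, the variable $y_{j-N}$ occurs in $Q_{j-1}$ if and only if $j\in\cA$.
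So $A=p_{r+1}$ for some $r$, and the indices $j<A$ with $f_j>0$ are $p_1,\dots,p_r$.
Likewise $A'=p_{r'+1}$.

Let us compute the first two steps.
Write
\[
	\Pi_0=\alpha y_{s_1-N}y_{-s_1}+\tilde\alpha y_{s_2-N}y_{-s_2}+G,\qquad G\ne0.
\]
At $j=s_1$, the polynomials $C_0$ and $\Pi_j$ are quadrics of different weights, so $g_j=0$.
At $j=s_2$, the cubic $C_0=\alpha y_{-s_1}\Pi_{s_1}+y_{s_1}G$ is linear in $y_{s_1}$ with coprime coefficients.
It is thus irreducible, and again $g_j=0$.
Therefore $f_{s_1}=f_{s_2}=1$ and
\begin{equation}\label{eq:Q2}
	Q_{s_2}=\alpha y_{-s_1}y_{s_2}\Pi_{s_1}+\tilde\alpha y_{-s_2}y_{s_1}\Pi_{s_2}+y_{s_1}y_{s_2}G.
\end{equation}
The same holds after reflection, so $r,r'\ge2$ and $A\le N-s_2$.

Put $\Sigma=\sum_jjf_j-(N-A')$ and $\Sigma'=\sum_jjf'_j-(N-A)$.
By \eqref{eq:count}, $\Sigma+\Sigma'=A+A'$.
Reflecting if necessary, we may assume that $\Sigma\le A$.

\emph{Case 1: $A+A'\le N$.}
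Then $N-A'\ge A$, so $\Sigma\ge p_1+\dots+p_r$.
If $r\ge3$, then \eqref{eq:next} gives $A\le p_r+s_1<\Sigma$, which is impossible.
Hence $r=2$ and $A=p_3=s_1+s_2$.
Setting $y_{A-N}=0$ removes the only term of $\Pi_{s_2}$ that contains a variable of positive index.
So at $j=A$, equation \eqref{eq:Q2} gives
\[
	C_0=Uy_{s_2}+Vy_{s_1}+Wy_{s_1}y_{s_2},\qquad W=G|_{y_{A-N}=0},
\]
where $U,V,W$ do not involve $y_{s_1},y_{s_2}$, and $UV\ne0$.
The quadric $\Pi_A$ divides $C_0$ and involves $y_{s_1}$.
If $W\ne0$, then $C_0$ is irreducible as a polynomial in $y_{s_1},y_{s_2}$ over the field generated by the other variables.
Then $\Pi_A$ contains the monomial $y_{s_1}y_{s_2}$, whose weight is $A\ne2A-N$, a contradiction.
Hence $W=0$, which means that $n=3$ and $s_1+s_2\in\{s_3,\bar s_3\}$.

\emph{Case 2: $A+A'>N$.}
Then the supports of $f$ and $f'$ are $\{p_1,\dots,p_r\}$ and $\{p_1,\dots,p_{r'}\}$.
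Thus $p_r=N-A'$, $p_{r'}=N-A$ and $\Sigma\ge p_1+\dots+p_{r-1}$.
If $r\ge4$, then \eqref{eq:next} gives $A\le p_{r-1}+s_2<\Sigma$, which is impossible.
If one of $r,r'$ is $2$, then both are by \eqref{eq:count}, and $p_3=A=N-s_2>N/2$, which is also impossible.
So $r=3$ and $r'\ge3$.
Now $N-p_3=A'>p_3$, so the square of $y_{p_3-N}$ has weight less than $-N$ and does not occur in the quadrics in \eqref{eq:Q2}.
Thus $f_{p_3}=1$.
By \eqref{eq:count}, $r'=3$, $f'=f$ and $s_1+s_2+p_3=N$.
It follows that $p_4=A=N-p_3=s_1+s_2$, so $p_3=s_3$.
As $S$ has no element strictly between $p_3=s_3$ and $p_4=\bar s_3$, we have $n=3$.

In both cases the equation is of Gale-Robinson type, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By \eqref{eq:EE} and Proposition~\ref{prop:class}, $E_0(x_N)=E_0(P_0/x_0)=-1$.
Hence $x_N\notin R_{-N}$.
Now shift the indices by $N$.
\end{proof}

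Since only finitely many iterates are involved, the result extends to the bilinear equations of \cite[\S2]{mase} on a lattice $\Gamma$ of any rank:
\begin{equation}\label{eq:lattice}
	f_hf_{h+\omega}=\sum_{i=1}^n\alpha^{(i)}_hf_{h+v_i}f_{h+u_i},\qquad v_i+u_i=\omega.
\end{equation}
Here the pairs $\{v_i,u_i\}$ are distinct, and the shifts $v_i,u_i$ generate $\Gamma$ and satisfy no nontrivial relation with nonnegative coefficients.
The Laurent property is required on every good domain in the sense of \cite{mase}.
These include the half-spaces $\{\varphi\ge\text{const}\}$, where $\varphi\colon\Gamma\to\Z$ is linear and negative on the shifts; the initial values are then the $f_h$ for which $h$ lies in the half-space and $h+\omega$ does not.

\begin{theorem}\label{thm:lattice}
Equation \eqref{eq:lattice} has the Laurent property for some choice of nonzero coefficients if and only if $n\le2$, or $n=3$ and $v_1+v_2+v_3=\omega$ after interchanging some $v_i$ with $u_i$.
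\end{theorem}
\begin{proof}
The listed equations are monomial or are reductions of the Hirota-Miwa or the discrete BKP equation.
With constant coefficients they have the Laurent property, by \cite{fz} and \cite[Propositions~3.3 and~3.4]{mase}.

Conversely, for a large integer $C\ge2$, the real linear forms $\varphi$ with $\varphi(v_i),\varphi(u_i)<\varphi(\omega)/C<0$ for all $i$ form a nonempty open cone.
Let $B$ be the finite set of sums of at most $2C$ shifts, including $0$.
Choose an integral $\varphi$ in this cone that is injective on $B$.
Put $N=-\varphi(\omega)$ and $S=\{-\varphi(v_i),-\varphi(u_i)\}_i$.
On the half-space $\{\varphi\ge-2N\}$, the computation of $f_0$ involves only points of $B$.
Renaming $f_h$ as $x_{\varphi(h)+2N}$ for these points identifies $f_0$ with the iterate $x_{2N}$ of an equation \eqref{eq:main} with $n$ terms.
If $f_0$ is a Laurent polynomial, that equation is of Gale-Robinson type by Theorem~\ref{thm:main}(1).
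So $n\le3$, and for $n=3$ the relation among the shifts lifts to $\Gamma$ because $\varphi$ is injective on $B$.
\end{proof}

\section{Algebraic entropy}\label{sec:ent}

In this section, we show that when $Q$ and $P_0$ are not associate, the cone $\cC$ contains a series that is negative near $t=1$.
Put
\[
	\chi=\begin{cases}
	\sum_{m\ge0}(\beta_m+e_m)t^m-1&\text{in the situation of Lemma~\ref{lem:test}},\\[2pt]
	\sum_{m\ge0}[e]_mt^m&\text{in the situation of Lemma~\ref{lem:res}}.
	\end{cases}
\]
This series does not depend on the coefficients of the equation or on $\Bbbk$.
By Lemmas~\ref{lem:V} and~\ref{lem:e}, its coefficients are $O(m^2)$ and
\begin{equation}\label{eq:neg}
	\lim_{u\to1-}(1-u)^3\chi(u)=2\kappa(e)<0.
\end{equation}

\begin{proposition}\label{prop:chi}
Under the hypothesis of Lemma~\ref{lem:Q}, if $Q$ is not associate to $P_0$, then $\chi\in\cC$.
\end{proposition}
\begin{proof}
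It suffices to find, for each $M$, an element of $\cC$ congruent to $\chi$ modulo $t^{M+1}$.
In the situation of Lemma~\ref{lem:res}, $d$ is the midpoint of $d^\pm$ on $[-N,-1]$.
By convexity $\Delta$ is nonnegative on $R_{-N}$, and Lemma~\ref{lem:cone} applies.

In the situation of Lemma~\ref{lem:test}, put
\[
	\Omega=\eps^{-1}(\deg_{d^+}+\deg_{d^-}-2\deg_{d^\circ}).
\]
Then $\Omega(x_m)=\beta_m+e_m$ for $0\le m\le M$, and in particular $\Omega(x_0)=2$.
On Laurent polynomials in $x_1,\dots,x_{N-1}$ we have $\Omega=\Delta\ge0$, by convexity.
Moreover, $\Omega(Q)=1$ by Lemma~\ref{lem:Q}, and $\Omega(P_0)=\Delta(x_0x_N)=1$.

Let $0\ne F=\sum_iF_ix_0^i\in R_0$, and choose $i$ with $\deg_{d^\circ}(F_ix_0^i)=\deg_{d^\circ}F$.
Since $Q$ and $P_0$ are distinct primes, we obtain
\[
	\Omega(F)\ge\Omega(F_ix_0^i)\ge2i+\ord_QF_i+\ord_{P_0}F_i\ge E_0(F)+E'(F),
\]
where the last step is \eqref{eq:EE}.
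Thus $\Lambda=\Omega-E_0-E'$ is nonnegative on $R_0$.
Also, $E'$ is nonnegative on $R_1$ and $E'(x_0)=1$.
By Lemma~\ref{lem:cone},
\[
	\sum_{m\ge0}\Omega(x_m)t^m-1=\sum_{m\ge0}\Lambda(x_m)t^m+\nu_0+\sum_{m\ge1}E'(x_m)t^m\in\cC.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Propositions~\ref{prop:class} and~\ref{prop:chi}, applied at every index, give $t^i\chi\in\cC$ for all $i$.
Since $\tau$ has nonnegative coefficients, $t^i\chi\tau\in\cC$ as well.
By \eqref{eq:neg} and Lemma~\ref{lem:tau}, we can apply Lemma~\ref{lem:growth} with $\sigma=\tau$, $h=\chi$ and $I=\Z_{\ge0}$.
All the data depend only on $N$ and $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
If $n=1$, the iterates are Laurent monomials whose exponents satisfy a linear recurrence with characteristic polynomial $(X^{s_1}-1)(X^{\bar s_1}-1)$.
Then (a), (b) and (c) all hold.
So let $n\ge2$.

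(a) $\Rightarrow$ (b).
By Theorem~\ref{thm:main}(1), the equation is of Gale-Robinson type.
By Lemma~\ref{lem:weight}, all weighted degrees of the Laurent polynomial $x_m$ are independent of the coefficients and of the field, and hence so is its Newton polytope.
Thus $\deg x_m$ is the same as for the equation over $\R$ with all coefficients $1$, where it is $O(m^2)$ by \cite{fz} and \cite[Theorem~6.8]{mase}.

(b) $\Rightarrow$ (c) is trivial.

(c) $\Rightarrow$ (a).
By Theorem~\ref{thm:main}(2), the equation is of Gale-Robinson type.
For constant coefficients, (a) now follows from \cite{fz}.
Suppose that the coefficients have period $p$ and that (a) fails.
We show that the entropy is positive.
The equation splits into independent equations on the residue classes modulo $\gcd(N,s_1,\dots,s_n)$, so we may assume that this number is $1$.
For Gale-Robinson type this means $\gcd(a,b,N)=1$.

First assume that the equation is not resonant.
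Suppose that at every index $i$ the polynomial corresponding to $Q$ is associate to $P_i$.
By \eqref{eq:EE}, each $E_i$ is then the order at a prime of $R_{i+1}$.
By Lemma~\ref{lem:cone}, $\nu_i=t^i$ or $\nu_i=t^i+\nu_j$ with $j>i$.
So all $\nu_i$ have nonnegative coefficients, and the same lemma gives (a).
Hence there is an index at which the two polynomials are not associate.
By periodicity and Proposition~\ref{prop:chi}, $t^i\chi\in\cC$ for all $i$ in a progression $I$ of difference $p$.

Let $\sigma=\sum_{m\ge0}\beta_mt^m$.
Since $\beta$ vanishes on $[-N,-1]$, the function $\Delta$ is nonnegative on $R_{-N}$.
For polynomials $F$ in $x_{-N},\dots,x_{-1}$, Lemma~\ref{lem:test} also gives $\Delta(F)\le2(N+1)\deg F$.
By Lemmas~\ref{lem:cone} and~\ref{lem:tau}, the series $\sigma$ satisfies the hypothesis of Lemma~\ref{lem:growth}.

We claim that the coefficients of $h=\chi/\sigma$ tend to $-\infty$.
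Since $\gcd(a,b,N)=1$, we have $e_l=\kappa(e)l^2+O(l)$.
If $L=0$, then $h_l=e_l$ and the claim holds.
If $L>0$, then $h_l=e_l-e_{l-L}$ for $l>L$.
Applying $J_L=J_0$ to the translates of $e$ shows that $e(m,k)-e(m-L,k-L/\ell)$ does not depend on $k$; for $m>L$ it equals $h_m$.
By \eqref{eq:A} and \eqref{eq:B}, this sequence satisfies linear recurrences with the characteristic polynomials $(X^a-1)(X^{\bar a}-1)$ and $(X^b-1)(X^{\bar b}-1)$.
Their only common double root is $1$, so $h_l$ is a linear function of $l$ up to a bounded term.
Summation shows that its slope is $2L\kappa(e)<0$, which proves the claim.
Lemma~\ref{lem:growth} now applies for $u$ close to $1$, and the entropy is positive.

The resonant equations that remain have $N=7$, $s_1=1$ and $s_n=3$.
The case $n=2$ is excluded in the statement.
The case $n=3$ is Somos-$7$, for which we use a different wave.
Take $a=1$, $b=2$ and $\ell=17/6$, and replace the factor $\bar a$ in \eqref{eq:wave} and \eqref{eq:Z} by $3$.
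Let $m+\theta$ be the first kink in $[m,m+7]$.
Formula \eqref{eq:Z} gives $Z_3\ge\frac12$ and
\begin{alignat*}{2}
	&Z_1=0<Z_2&\qquad&\text{if }\tfrac43<\theta<\tfrac{17}6\quad\text{(two kinks)},\\
	&Z_2=0<Z_1&&\text{if }0<\theta<\tfrac43\quad\text{(three interior kinks)},\\
	&Z_1=Z_2=0&&\text{if }\theta\in\{0,\tfrac43\}\quad\text{(a kink at an endpoint)}.
\end{alignat*}
Again, $m+s$ and $m+\bar s$ are not kinks when $Z_s(m)=0$.
This replaces Lemma~\ref{lem:wave}.
Equations \eqref{eq:A} and \eqref{eq:B} are replaced by those associated with the polynomials
\[
	(X-1)(X^6Y^2-1),\qquad (X^2Y-1)(X^5Y^2-1).
\]
The four intersection numbers add up to $1+2+2+2=7$, and all four factors vanish only at $(1,1)$.
The function $6mk-3\ell k^2-m^2\in\cV$ has $\kappa=1/17$.
The integer kinks of the phase $0$ are the multiples of $17$, so $L=0$ or $L>7$ automatically.
With these data, the proofs for non-resonant equations apply unchanged.
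\end{proof}

The last two examples, both over $\mathbb Q$, show that the restrictions in Theorem~\ref{thm:equiv} are needed.

\begin{example}\label{exa:aper}
Take $x_mx_{m+4}=x_{m+1}x_{m+3}+x_{m+2}^2$ for $m\ne0$, but $x_0x_4=2x_1x_3+x_2^2$.
Altering one step changes the degrees by a bounded factor, so $\deg x_m=O(m^2)$.
On $x_4=0$, however, we have $P_4=x_3x_5^2(x_1x_3+x_2^2)/(x_1x_2^2)$ with $x_5=x_3^2/x_1$.
This does not vanish along $P_0=0$, so $x_8\notin R_0$.
\end{example}

\begin{example}\label{exa:lyness}
Let $\alpha_m=1,2,3$ according as $\lfloor m/5\rfloor\equiv0,1,2\pmod3$, and consider
\[
	x_mx_{m+7}=\alpha_mx_{m+1}x_{m+6}+\alpha_m^2x_{m+3}x_{m+4}.
\]
The variables $\eta_m=x_mx_{m+5}/(x_{m+2}x_{m+3})$ satisfy the Lyness recurrence $\eta_m\eta_{m+2}=\alpha_m\eta_{m+1}+\alpha_m^2$; see \cite{cz} for Lyness recurrences with periodic coefficients.
Five steps with a constant $\alpha_m$ give the identity, so $\eta_m$ has period $15$.
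The relation $x_{m+5}=\eta_mx_{m+2}x_{m+3}/x_m$ then expresses $x_m$ as a monomial in $x_0,\dots,x_4,\eta_0,\dots,\eta_{14}$ with exponents $O(m^2)$.
Thus (b) holds.

On the other hand, the values of $E_{10}$ on $\eta_5,\dots,\eta_{12}$ are $1,0,-1,-1,0,1,0,-1$.
Its values on $x_{10},\dots,x_{17}$ are therefore $1,0,0,0,0,0,0,-1$, and $x_{17}\notin R_3$.
Interlacing copies of this equation gives an example for every value of $s_1$.
\end{example}

\section{Conclusion}

We have determined which discrete bilinear equations can have the Laurent property, on a lattice of any rank: apart from the monomial ones, they are the reductions of the Hirota-Miwa and the discrete BKP equations.
On a one-dimensional lattice every other equation has exponential degree growth, which no choice of coefficients or of base field can prevent.
For constant coefficients, and with one exception for periodic coefficients, the Laurent property is therefore equivalent to zero algebraic entropy.

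Our method gives a lower bound for the entropy, namely $\log(1/u)$ for any $u\in(0,1)$ with $\chi(u)<0$ in the setting of Theorem~\ref{thm:main}.
It does not give the exact value, which would require knowledge of the singularity patterns $\nu_j$.

\end{document}
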